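\documentclass[a4paper]{article}
\usepackage{amsmath, amssymb, amsthm, esint, enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Le}{\mathcal{L}^n}
\newcommand{\Lip}[1]{W_0^{1,\infty}(#1;\R^N)}
\newcommand{\set}[2]{\left\{ #1 \colon #2 \right\}}
\let\div\relax\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}\ }
\setlist[enumerate,1]{label=(\roman*)}
\setlist[enumerate,2]{label=(\alph*)}

\begin{document}

\title{Non-uniqueness of vector-valued absolute minimisers}
\author{Claude}
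\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Jensen, a scalar absolute minimiser of the $L^\infty$-norm of the gradient is determined by its boundary values. We show that this fails for maps from a domain in $\R^n$ to $\R^N$, with the Frobenius norm, whenever $n,N\ge2$. For any boundary data, the absolute minimisers are uniformly dense among all Lipschitz extensions. If minimality is required up to the boundary, then there are still uncountably many solutions for an open set of smooth data, and for $N<n$ we describe the closure of the set of solutions for all data. For $n\ge3$, uniqueness fails even among continuously differentiable maps with real analytic boundary values.
\end{abstract}

\section{Introduction}

Suppose that $\Omega\subseteq\R^n$ is a bounded domain. For a Lipschitz map $u\colon\R^n\to\R^N$ and an open set $V\subseteq\Omega$, consider
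\[
E_\infty(u,V)=\esssup_V|Du|,
\]
where $|\cdot|$ is the Frobenius norm. We write $\Lip{V}$ for the space of Lipschitz maps on $\R^n$ that vanish outside $V$. We say that $u$ \emph{minimises in $V$} if $E_\infty(u,V)\le E_\infty(v,V)$ for all $v\in u+\Lip{V}$.

\begin{definition}[Absolute minimiser]
The map $u$ is an \emph{absolute minimiser} if it minimises in every open set $V\Subset\Omega$. It is a \emph{strong absolute minimiser} if it minimises in every open set $V\subseteq\Omega$.
\end{definition}

The first notion is the customary one and is due to Aronsson \cite{Aronsson}. The second is used, for example, in \cite{CKM}. For $N=1$ they are equivalent, and there is exactly one absolute minimiser for given boundary values \cite{Jensen,CEG}. It is continuously differentiable if $n=2$ \cite{Savin}, and according to a recent preprint \cite{OpenAI}, in all dimensions.

We assume throughout that $n,N\ge2$. In this case, the question of uniqueness is recorded as open by Katzourakis and Moser \cite{KM}, and again by Carano, Katzourakis, and Moser \cite{CKM}. Counterexamples are known for other concepts of solution. Classical solutions of the $\infty$-Laplace system are not unique \cite{Katzourakis}, but they need not minimise \cite{KS}. The Baire category method produces many generalised solutions of that system \cite{CKP}, and many maps that are minimal in each $V$ under variations with compact support in $V$ \cite{CKM}. The latter property, however, does not imply uniqueness even for $N=1$. Uniqueness also fails if the operator norm is used \cite{SS}, but that norm is not strictly convex.

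Fix a Lipschitz map $u_0\colon\R^n\to\R^N$.

\begin{problem}
To what extent is a map $u\in u_0+\Lip{\Omega}$ determined by the condition that it is a (strong) absolute minimiser?
\end{problem}

Let $e_\infty$ be the infimum of $E_\infty(\cdot,\Omega)$ in $u_0+\Lip{\Omega}$. For $\ell\ge e_\infty$, define
\[
X_\ell=\set{u\in u_0+\Lip{\Omega}}{E_\infty(u,\Omega)\le\ell}.
\]
This set is non-empty and convex, and it is compact with respect to the uniform distance. The elements of $X_{e_\infty}$ are simply called \emph{minimisers}. We say that a \emph{typical} element has a certain property if the property holds on a residual subset. Such a subset is dense, and it is uncountable unless $X_\ell$ is a single point.

\begin{theorem}\label{thm:dense}
For any $\ell>e_\infty$, a typical $u\in X_\ell$ minimises in every open set $V\subseteq\Omega$ that is not dense in $\Omega$, and is not of class $C^1$ in any ball in $\Omega$. In particular, the absolute minimisers are uniformly dense in $u_0+\Lip{\Omega}$.
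\end{theorem}

So absolute minimisers are never unique. Even for $u_0=0$ there are uncountably many, which also rules out a maximum principle for their values.

The maps in Theorem \ref{thm:dense} do not minimise in $\Omega$ itself, and one may hope that the strong notion behaves better. Katzourakis and Moser \cite{KM} constructed a vector-valued $1$-current on whose support all minimisers agree. Following their point of view, we consider the set $\Sigma$ of all points in $\Omega$ where any two minimisers have the same value. We also write $|Du|^\star(x)=\lim_{r\searrow0}\esssup_{B_r(x)}|Du|$.

\begin{theorem}\label{thm:strong}
\leavevmode
\begin{enumerate}
\item A point $x\in\Omega$ belongs to $\Sigma$ if, and only if, $|Du|^\star(x)=e_\infty$ for every minimiser $u$.
\item A typical minimiser is a strong absolute minimiser under each of the following conditions:
\begin{enumerate}
\item $u_0$ takes values in a line;
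\item $\partial\Omega$ is smooth, $\Sigma$ is a null set, and $\Omega\setminus\Sigma$ is connected;
\item $N<n$ and $\Sigma=\emptyset$.
\end{enumerate}
\item If $\Omega=B_1(0)$ and $u_0$ is sufficiently close to $x\mapsto(x_1(2+x_2),0,\dots,0)$ in $C^3(\overline\Omega;\R^N)$, then $\Sigma=\emptyset$. For all such data, there are uncountably many strong absolute minimisers.
\end{enumerate}
\end{theorem}

Statement (i) extends a result of Aronsson \cite{Aronsson} on scalar functions; see also \cite{BDP}. By (ii), if we regard scalar data as $\R^2$-valued, then every minimiser becomes a uniform limit of strong absolute minimisers. By (iii), the failure of uniqueness cannot be removed by a small perturbation of the data. Of course, uniqueness does hold for some data, for instance when $\Sigma=\Omega$.

For $N<n$, we can treat all domains and all data. Given an open set $U\subseteq\Omega$ and $g\in u_0+\Lip{\Omega}$, let $X(U,g)$ be the set of all $u\in g+\Lip{U}$ that minimise in each connected component of $U$.

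\begin{theorem}\label{thm:closure}
Suppose that $N<n$. Then there exist $U$ and $g$ such that the strong absolute minimisers in $u_0+\Lip{\Omega}$ form a residual subset of the non-empty, compact, convex set $X(U,g)$. They all agree at a point $x$ if, and only if, $x\notin U$. In particular, there is either exactly one of them or uncountably many.
\end{theorem}

In view of the scalar theory, it is natural to ask whether continuous differentiability restores uniqueness. A second, different construction shows that it does not.

\begin{theorem}\label{thm:C1}
Let $n\ge3$ and $\Omega=B_1(0)$, and let
\[
u_0(x)=\tfrac1{\sqrt2}(\cos x_1+x_2,\sin x_1,0,\dots,0).
\]
Then $u_0$ is a strong absolute minimiser. Every neighbourhood of $u_0$ in $C^1(\overline\Omega;\R^N)$ contains infinitely many strong absolute minimisers that coincide with $u_0$ near $\partial\Omega$.
\end{theorem}

Two questions remain open. We do not know whether Theorem \ref{thm:closure} holds for $N\ge n$, or whether there is an example as in Theorem \ref{thm:C1} for $n=2$.

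Both constructions rest on the following observation. Suppose that $|Du|$ is nearly constant and $u$ hardly varies along the gradient lines of a function $\psi$ without critical points. If the energy of $u$ can be reduced substantially in $V$, then $\psi$ has no local maximum on $\overline V$. Since the minors of $Du$ are weakly continuous, we cannot in general create this situation in all of $\Omega$ by a uniformly small perturbation. We can, however, create it in a thin winding tube. A set $V$ that contains one end of the tube is then forced to reach the other end, where we obtain a contradiction. For Theorem \ref{thm:C1}, we instead modify $u$ and $\psi$ together, in an iteration that converges in $C^1$.

The oscillations that increase $|Du|$ are those of Kuiper \cite{Kuiper}, and the iteration is modelled on the work of Nash \cite{Nash}. The use of Baire's theorem for differential inclusions is well established \cite{DM}; our setting is closest to that of Kirchheim, Spadaro, and Sz\'ekelyhidi \cite{KSS}. In contrast to those problems, absolute minimality is not a pointwise condition on $Du$.

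\begin{notation}
We write $A:B$ for the Frobenius inner product and $\Le$ for the Lebesgue measure. Let $\mathcal P$ be the set of all $P\in\R^{N\times n}$ with $|P|=1$ and with rank less than $n$. The formula $|M|'=\max_{P\in\mathcal P}P:M$ defines a norm. It satisfies $|M|'\le|M|$, with equality exactly when $M$ has rank less than $n$. We identify $\C$ with $\R^2\times\{0\}\subseteq\R^N$. Finally, $J(a)=\fint_0^{2\pi}e^{ia\sin\vartheta}\,d\vartheta$ is the Bessel function of order $0$, and $a_0$ is its first positive zero.
\end{notation}

\section{Improvements and where they are possible}

If $e_\infty=0$, then the only minimiser is constant in $\Omega$, and statements (i) and (ii) of Theorem \ref{thm:strong} are trivial. We therefore only need the sets $X_\ell$ with $\ell>0$. Until the end of Section \ref{sct:typical}, we normalise $\ell=1$ and write $X=X_1$. Define the open set
\[
G=\set{x\in\Omega}{|Du|^\star(x)<1\text{ for some }u\in X}.
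\]

\begin{definition}[Improvement]
Let $t\in(0,1)$. A \emph{$t$-improvement} of $u\in X$ is a pair $(v,V)$, where $V\subseteq\Omega$ is open and non-empty and $v\in u+\Lip{V}$ satisfies $E_\infty(v,V)\le t$.
\end{definition}

In this situation, $Dv=Du$ almost everywhere outside $V$. Hence $v\in X$ and $V\subseteq G$. If $u\in X$ does not minimise in $V$, then it has a $t$-improvement $(v,V)$ for some rational $t<1$.

The following result contains Theorem \ref{thm:strong}(i). The vector field $|h|^2x$ in its proof appears in \cite{KM} as a test function in the stationarity condition for a current.

\begin{proposition}\label{prp:G}
A point $x$ belongs to $G$ if, and only if, there are two elements of $X$ with different values at $x$.
\end{proposition}

\begin{proof}
If $|Du|^\star(x)<1$, then we can add a small bump function to $u$ near $x$ without leaving $X$.

Conversely, given $u,v\in X$, set $m=\frac12(u+v)$ and $h=\frac12(u-v)$. Then $|Dm|^2+|Dh|^2\le1$, and so $|Dm|\le1-\frac12|Dh|^2$, almost everywhere in $\Omega$. Suppose that $\Omega\subseteq B_R(0)$, and define
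\[
\Psi(x)=x+\epsilon|h(x)|^2x.
\]
Choose $\epsilon\in(0,(2R)^{-2}]$ so small that $\Psi-\mathrm{id}$ has Lipschitz constant at most $\frac12$. Then $\Psi$ is a bi-Lipschitz homeomorphism of $\R^n$ that fixes every zero of $h$. Hence it maps both $\Omega$ and $\{h\ne0\}$ onto themselves. The smallest singular value of $D\Psi$ in $\Omega$ is at least
\[
1+\epsilon|h|^2-2\epsilon R|h||Dh|\ge1+\tfrac\epsilon2|h|^2-2\epsilon R^2|Dh|^2\ge|Dm|+\tfrac\epsilon2|h|^2.
\]
Thus $w=m\circ\Psi^{-1}$ satisfies $|Dw|\circ\Psi\le(1+\frac\epsilon2|h|^2)^{-1}$ almost everywhere in $\Omega$. It follows that $w\in X$ and $\{h\ne0\}\subseteq G$.
\end{proof}

Next we prove the observation mentioned in the introduction. No regularity of $V$ is required.

\begin{lemma}\label{lem:tangent}
Let $(v,V)$ be a $t$-improvement of $u$, and let $x_0\in\overline V$. Suppose that near $x_0$, the map $u$ is of class $C^1$ and $\psi$ is a smooth function without critical points. Set $\nu=\nabla\psi/|\nabla\psi|$. If $\psi|_{\overline V}$ has a local maximum at $x_0$, then
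\[
|Du(x_0)|-|Du(x_0)\nu(x_0)|\le t.
\]
\end{lemma}

\begin{proof}
Subtracting $|x-x_0|^2$ from $\psi$, we may assume that the maximum is strict. Let $\Pi=I-\nu\otimes\nu$ and $M=Du(x_0)\Pi(x_0)$. It suffices to show that $|M|\le t$. Suppose otherwise, and set $P=M\Pi/|M|$ and $h=u-v$. Then $|P|\le1$ and $P\nabla\psi=0$. Since $P:Du=|M|$ at $x_0$, there are a ball $B$ about $x_0$ and $\epsilon>0$ such that $P:Dh\ge\epsilon$ almost everywhere in $V\cap B$.

Let $\zeta=(\psi-c)_+$. If $B$ is small enough, then the non-empty open set $V\cap B\cap\{\zeta>0\}$ shrinks to $x_0$ as $c\nearrow\psi(x_0)$. For $c$ close to $\psi(x_0)$, we therefore have
\[
0=\int_B\div(\zeta P^Th)\,dx=\int_{V\cap B}\zeta\,(P:Dh+h\cdot\div P)\,dx.
\]
As $\nabla\psi(x_0)\ne0$, we know that $x_0\notin V$, and so $h(x_0)=0$. Hence the last integral is positive when $c$ is close to $\psi(x_0)$, which is a contradiction.
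\end{proof}

The second restriction on improvements is a density estimate of De Giorgi type.

\begin{lemma}\label{lem:density}
There exists $\mu=\mu(n,t)>0$ with the following property. Let $(v,V)$ be a $t$-improvement of $u\in X$, let $|P|=1$, and let $B_r(x)\subseteq\Omega$. If $\Le(V\cap B_r(x))\le\mu\Le(B_r(x))$ and
\[
\fint_{B_s(x)}(1-P:Du)\,dy\le\mu^2\quad\text{for all }s\in(0,r],
\]
then $x\notin V$.
\end{lemma}

\begin{proof}
Choose $\mu$ such that $4^n(8\mu^{1/n}+\mu)\le1-t$. Write $B_s=B_s(x)$ and $h=u-v$. Suppose that $\Le(V\cap B_s)\le\mu\Le(B_s)$ for some $s\le r$. For $y\in B_{s/2}$, the ball about $y$ of radius $\frac12\min\{|h(y)|,s\}$ lies in $V\cap B_s$, because $h$ is $2$-Lipschitz. Hence $|h|\le2\mu^{1/n}s$ in $B_{s/2}$.

Almost everywhere in $\Omega$, we have $(1-t)1_V\le P:Dh+(1-P:Du)$. We multiply by a cut-off function that equals $1$ in $B_{s/4}$, vanishes outside $B_{s/2}$, and has Lipschitz constant $4/s$. An integration by parts gives
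\[
(1-t)\Le(V\cap B_{s/4})\le(8\mu^{1/n}+\mu)\,\mu\Le(B_s).
\]
Thus $\Le(V\cap B_{s/4})\le\mu\Le(B_{s/4})$. By induction, this holds for arbitrarily small radii. Since $V$ is open and $\mu<1$, the claim follows.
\end{proof}

\section{Modifications near points and arcs}

We will repeatedly use a standard logarithmic cut-off.

\begin{lemma}\label{lem:glue}
Let $U$ be an open neighbourhood of a compact set $Z\subseteq\R^n$, and let $\delta>0$. Then there exists $\eta\in C_0^\infty(U;[0,1])$ with $\eta=1$ near $Z$ and $\dist(\cdot,Z)|\nabla\eta|\le\delta$. Suppose further that $w,\hat w\in C^\infty(U;\R^N)$ agree on $Z$, that $|Dw|<1$ in $U$, and that $|D\hat w|<1$ on $Z$. Then we can choose $\eta$ such that $\tilde w=w+\eta(\hat w-w)$ satisfies
\[
|\tilde w-w|<\delta,\qquad|D\tilde w-(1-\eta)Dw-\eta D\hat w|<\delta,\qquad|D\tilde w|<1.
\]
\end{lemma}

\begin{proof}
For a small $r>0$, truncate the function $\frac\delta2\log(r/\dist(\cdot,Z))$ at $0$ and $1$, and mollify it at a much smaller scale. For the second statement, note that near $Z$, we have $|\hat w-w|\le C\dist(\cdot,Z)$ and both $|Dw|$ and $|D\hat w|$ are bounded away from $1$. It now suffices to decrease $U$ and $\delta$.
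\end{proof}

\begin{lemma}\label{lem:smooth}
\leavevmode
\begin{enumerate}
\item For any open set $W\Subset G$, the maps $w\in X$ that are smooth in $W$, with $|Dw|<1$ there, are dense in $X$.
\item A typical $u\in X$ satisfies $\esssup_BP:Du=1$ for every ball $B\subseteq G$ and every matrix $P$ with $|P|=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Averaging finitely many elements of $X$, we obtain $u^*\in X$ such that $|Du^*|$ is bounded away from $1$ in a neighbourhood $W'$ of $\overline W$. For $u\in X$ and $s\in(0,1)$, the map $u_s=(1-s)u+su^*$ has the same property. Let $\zeta\in C_0^\infty(W';[0,1])$ equal $1$ in $W$, and let $\hat u_s$ be a sufficiently fine mollification of $u_s$. Then $w=u_s+\zeta(\hat u_s-u_s)$ is as required in (i).

Given $B\Subset G$, $P$, and $\sigma\in(0,1)$, the set $\set{u\in X}{\esssup_BP:Du>\sigma}$ is open, because uniform convergence in $X$ implies weak* convergence of the derivatives. It is dense by (i) and by Lemma \ref{lem:glue}, applied to a single point $Z$ and an affine map $\hat w$. A countable intersection of these sets gives (ii).
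\end{proof}

An \emph{arc} is a compact, smoothly embedded curve with two end points. We now show that after a small perturbation, the derivative of a given map almost vanishes along an arc with prescribed end points.

\begin{lemma}\label{lem:arc}
Suppose that $w$ is smooth with $|Dw|<1$ near an arc $\Lambda_0$, and is constant near each end point. Then there is a subarc $\Lambda'$, containing neither end point, with the following property. For any small neighbourhood $U$ of $\Lambda'$ and any $\delta>0$, there exist $\tilde w\in w+C_0^\infty(U;\R^N)$ and an arc $\Lambda\subseteq\Lambda_0\cup U$, which agrees with $\Lambda_0$ near the end points, such that $|\tilde w-w|<\delta$ and $|D\tilde w|<1$, and such that $|D\tilde w|<\delta$ on $\Lambda$.
\end{lemma}

\begin{proof}
Let $\varpi$ be the nearest point projection onto (a slight extension of) an arc. By Lemma \ref{lem:glue}, we can replace $w$ by $w\circ\varpi$ near the arc. We call this \emph{flattening}. Afterwards, $|Dw|$ equals the modulus of the tangential derivative on the arc. If we use a thin enough neighbourhood, then nothing changes near a given compact part of the arc around which $w$ is locally constant.

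Introduce tubular coordinates $(y,s)\in\R^{n-1}\times[0,L]$ about $\Lambda_0$, where $s$ is the arc length. Choose $b>0$ such that $w$ is constant near each of the parts of $\Lambda_0$ where $s\le3b$ and $s\ge L-3b$. Let $\Lambda'$ correspond to $[b,L-b]$. After flattening, we have $w=g(s)$ in a tube $\{|y|\le2r,\ b\le s\le L-b\}\subseteq U$.

For $\kappa>0$, choose $\omega\in C^\infty(\R)$ such that $\omega(s)-s$ is $\pi$-periodic, $0\le\omega'\le1+\kappa$, and $\omega'=0$ near the zeros of the cosine. Set $g_k(s)=g(\omega(ks)/k)$. Then $|g_k-g|=O(1/k)$ and $|g_k'|\le(1+\kappa)|g'|+O(1/k)$. Moreover, $g_k=g$ outside $[2b,L-2b]$ for large $k$. Let $\chi\in C_0^\infty(\{|y|<2r\};[0,1])$ equal $1$ for $|y|\le r$. If $\kappa$ is small and $k$ is large, then
\[
w_k=w+\chi(y)(g_k(s)-g(s))
\]
satisfies $|Dw_k|<1$.

Choose $\xi\in C_0^\infty((b,L-b);[0,1])$ with $\xi=1$ in $[2b,L-2b]$, and let $\Lambda$ be the graph $y=r\xi(s)\sin(ks)e_1$. Then $w_k=g_k(s)$ on $\Lambda$. Wherever $g_k'(s)\ne0$, we know that $|\cos(ks)|$ is bounded away from $0$, so the graph has speed at least $ck$ for some $c>0$ independent of $k$. Hence the tangential derivative of $w_k$ along $\Lambda$ is $O(1/k)$. We fix a large $k$ and flatten $w_k$ along $\Lambda$.
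\end{proof}

\section{The main construction}

In this section we perturb a map such that every improvement that involves a given point $p$ must also reach a region where the map is affine.

\begin{proposition}\label{prp:tube}
Let $0<t<\sigma<1$ and $P\in\mathcal P$. Suppose that $w\in X$ is smooth with $|Dw|<1$ in a domain $W\subseteq\Omega$, and that $Dw=\sigma P$ in $B_{2\rho}(q)\Subset W$. Let $p\in W\setminus\overline{B_{2\rho}(q)}$ and $\epsilon>0$. Then there exists $\tilde w\in X\cap(w+C_0^\infty(W;\R^N))$ such that the following holds for $A=\supp(\tilde w-w)$.
\begin{enumerate}
\item $|\tilde w-w|<\epsilon$ and $\Le(A)<\epsilon$.
\item If $(v,V)$ is a $t$-improvement of $\tilde w$ with $p\in V$, then there exists a point $x\in V\cap B_{5\rho/4}(q)$ with $B_{\rho/4}(x)\cap A=\emptyset$.
\end{enumerate}
\end{proposition}

\begin{proof}
After isometries of $\R^n$ and $\R^N$, we have $q=0$, $Pe_n=0$, and $Pe_1=\beta\in(0,1]\subseteq\C$. Fix $\delta>0$ with $t<\sigma-7\delta$ and $\sigma+3\delta<1$. Define
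\[
H=\set{x\in\R^n}{|x|\le\rho,\ x_n\ge0}\quad\text{and}\quad S=H\cap\partial B_\rho(0).
\]
As $W\setminus\overline{B_{2\rho}(0)}$ is connected, there is an arc $\Lambda_0\subseteq W$ from $p$ to $0$ that meets $\overline{B_{2\rho}(0)}$ exactly in the segment between $-2\rho e_n$ and $0$. Fix an open neighbourhood $U\Subset W$ of $\Lambda_0$ with $\Le(U)<\epsilon$ and $\dist(U,S)>\rho/2$. All of the following modifications are supported in $U$ and can be made arbitrarily small in the uniform norm. Thus (i) will hold, and for (ii) we only need to show that $\dist(V,S)<\rho/4$.

\step{Step 1: a family of loops.}
For $a\in[0,a_0]$ and $\vartheta\in\R$, define
\[
m(a)=\frac{\sigma}{\sqrt{\beta^2+(1-\beta^2)J(a)^2}},\qquad\alpha(a)=m(a)J(a),
\]
and $\gamma(a,\vartheta)=\beta m(a)(e^{ia\sin\vartheta}-J(a))$. Then $0\le\alpha\le\sigma$ and $|\gamma|\le2$. The first column of $\alpha P+\gamma\otimes e_1$ is $\beta me^{ia\sin\vartheta}$, and therefore
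\begin{equation}\label{eq:loop}
|\alpha P+\gamma\otimes e_1|=\sigma\quad\text{and}\quad(\alpha P+\gamma\otimes e_1)e_n=0.
\end{equation}
At $a=0$, we have $\alpha=\sigma$ and $\gamma=0$. At $a=a_0$, we have $\alpha=0$ and $|\gamma|=\sigma$. The function $\Gamma(a,\vartheta)=\int_0^\vartheta\gamma(a,\vartheta')\,d\vartheta'$ is smooth and is $2\pi$-periodic in $\vartheta$.

\step{Step 2: an arc with small derivative.}
Let $a=a_0\eta$, where $\eta\in C_0^\infty(U\cap B_\rho(0))$ is given by Lemma \ref{lem:glue} for $Z=\{0\}$. We can achieve that $w_1=w+(\alpha(a)-\sigma)Px$ satisfies
\begin{equation}\label{eq:w1}
|Dw_1-\alpha(a)P|<\delta\quad\text{in }B_{2\rho}(0).
\end{equation}
Then $|Dw_1|<1$ in $W$, and $w_1$ is constant near $0$. Using Lemma \ref{lem:glue} again, we make it constant near $p$ as well. We then apply Lemma \ref{lem:arc}, with a neighbourhood of $\Lambda'$ whose closure lies in $U\setminus H$. This gives a map $w_2$ with $|Dw_2|<1$ in $W$ and $w_2=w_1$ near $H$. It also gives an arc $\Lambda\subseteq U$ from $p$ to $0$, which follows the $x_n$-axis near $0$, such that $\Lambda\cap H=\{0\}$ and $|Dw_2|<\delta$ on $\Lambda$.

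Parametrise $\Lambda$ by arc length through $\lambda\colon[-L,0]\to\R^n$. Extend $\lambda$ smoothly, with $\lambda(s)=se_n$ for $s>0$. Choose an orthonormal frame $f_1,\dots,f_{n-1}$ normal to $\lambda$, such that $f_j=e_j$ in a neighbourhood of $[0,\infty)$. The map $(y,s)\mapsto\lambda(s)+\sum_jy_jf_j(s)$ is injective on $(\{0\}\times[-L,0])\cup H$, and its derivative is orthogonal there. Hence it provides coordinates $(y,s)$ near $\Lambda\cup H$, which are the Cartesian ones near $H$.

Choose open sets $U_1\supseteq\Lambda$ and $U_2\supseteq H$ in the coordinate neighbourhood with the following properties: $U_1\Subset U$ and $|Dw_2|<\delta$ in $U_1$; the set $U_2$ lies in $B_{2\rho}(0)$, and there the coordinates are Cartesian and $w_2=w_1$; and $a=a_0$ in $U_1\cap U_2$. We obtain a smooth function $\hat a$ on $U_1\cup U_2$ if we set $\hat a=a_0$ in $U_1$ and $\hat a=a$ in $U_2$.

\step{Step 3: two almost orthogonal foliations.}
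Let $c\in C^\infty(\R;[0,1])$ be non-increasing, positive in $(-\infty,0)$, and zero in $[0,\infty)$. Let $(\Theta_r)_{r\in\R}$ be the flow of the equation $\dot s=c(s)$. For $K>0$, define
\[
\psi(y,s)=\Theta_{-K|y|^2/2}(s)\quad\text{and}\quad\phi(y,s)=y_1\exp\left(K\int_0^sc(r)\,dr\right).
\]
We have $\partial_r\Theta_r(s)=c(s)\partial_s\Theta_r(s)$ and $\partial_s\Theta_r>0$. So $d\psi$ and $d\phi$ are positive multiples of
\begin{equation}\label{eq:forms}
ds-Kc(s)\,y\cdot dy\quad\text{and}\quad dy_1+Kc(s)y_1\,ds,
\end{equation}
respectively. These forms vanish nowhere and are orthogonal with respect to the metric $|dy|^2+ds^2$. Consider the compact sets
\[
Q=\{\psi\ge-L,\ |y|^2+s_+^2\le\rho^2\}\quad\text{and}\quad S'=Q\cap\{|y|^2+s_+^2=\rho^2\}.
\]
As $K\to\infty$, they decrease to $(\{0\}\times[-L,0])\cup H$ and to $S$, respectively. For large $K$, we may thus regard $Q$ as a subset of $U_1\cup U_2$, and every point of $S'$ has distance less than $\rho/4$ from $S$.

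Let $\nu=\nabla\psi/|\nabla\psi|$ and $\tau=\nabla\phi/|\nabla\phi|$, where the gradients are taken with respect to $x$. We claim that for large $K$,
\begin{equation}\label{eq:directions}
|\tau\cdot\nu|<\delta\ \text{ in }Q,\qquad|\tau-e_1|+|\nu-e_n|<\delta\ \text{ in }Q\setminus U_1.
\end{equation}
The first inequality holds because the two metrics agree on $\Lambda\cup H$. For the second, it suffices by \eqref{eq:forms} to show that $Kc(s)|y|\to0$ uniformly in $Q\setminus U_1$. Only points with $s<0$ matter. As $K\to\infty$, these can accumulate only in $\{s=0\}\setminus U_1$. Hence $s\to0$ uniformly, while $|y|\ge r_1$ for some fixed $r_1>0$. The inequality $\psi\ge-L$ means that $\frac12K|y|^2\le\int_{-L}^sdr/c(r)$. Therefore,
\[
Kc(s)|y|\le\frac2{r_1}\int_{-L}^s\frac{c(s)}{c(r)}\,dr.
\]
The integrand is at most $1$, so the right-hand side tends to $0$ as $s\nearrow0$ by dominated convergence. This proves \eqref{eq:directions}. We now fix $K$.

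\step{Step 4: oscillations.}
Set $M(x,\vartheta)=Dw_2(x)+\gamma(\hat a(x),\vartheta)\otimes\tau(x)$. In $Q\cap U_1$, we have $|Dw_2|<\delta$ and $|\gamma|=\sigma$. In $Q\setminus U_1$, the matrix $M$ differs from $\alpha(a)P+\gamma\otimes e_1$ by less than $3\delta$, owing to \eqref{eq:w1} and \eqref{eq:directions}. In view of \eqref{eq:loop} and \eqref{eq:directions}, both cases give
\[
\bigl||M|-\sigma\bigr|<3\delta\quad\text{and}\quad|M\nu|<4\delta\quad\text{in }Q\times\R.
\]
Choose $\chi\in C_0^\infty(U_1\cup U_2;[0,1])$ such that $\chi=1$ near $Q$ and $|M|<1$ on $\supp\chi\times\R$. Define
\[
\tilde w=w_2+\frac{\chi\,\Gamma(\hat a,k\phi)}{k|\nabla\phi|}.
\]
The last term is supported in $U$, because $\Gamma(0,\cdot)=0$. As $k\to\infty$, it tends to $0$ uniformly, and
\[
D\tilde w=(1-\chi)Dw_2+\chi M(\cdot,k\phi)+O(1/k).
\]
For large $k$, it follows that $\tilde w\in X$ and that $|D\tilde w|-|D\tilde w\,\nu|>t$ in $Q$.

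\step{Step 5: conclusion.}
Let $(v,V)$ be a $t$-improvement of $\tilde w$ with $p\in V$. Since $V$ is open, it contains points of $\Lambda$ where $\psi=s>-L$. Hence the maximum of $\psi$ on $\overline V\cap Q$ exceeds $-L$. By Lemma \ref{lem:tangent}, it is not attained in the interior of $Q$. So it is attained on $S'$, and $\dist(V,S)<\rho/4$.
\end{proof}

\section{Typical maps}\label{sct:typical}

Theorems \ref{thm:dense}--\ref{thm:closure} will be derived from the following statement.

\begin{proposition}\label{prp:typical}
A typical $u\in X$ has the following property. If $(v,V)$ is a $t$-improvement of $u$ for some $t<1$, and if $Y$ is a component of $G$ that meets $V$, then $\esssup_Y|Dv|'<1$.
\end{proposition}

\begin{proof}
It suffices to consider a fixed rational $t$. Let $\theta\in(0,1-t)$ be a small number, depending only on $n$ and $t$. Consider two balls $B$ and $B'=B_R(z)$ with rational centres and radii, compactly contained in the same component of $G$. Let $F$ be the set of all $u\in X$ that have a $t$-improvement $(v,V)$ such that
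\begin{equation}\label{eq:F}
B\subseteq V,\qquad\Le(V\cap B')\le\theta\Le(B'),\qquad\left|\fint_{B'}Du\,dx\right|'\ge1-\theta.
\end{equation}
Suppose that $u$ belongs to none of these countably many sets, and let $v$, $V$, and $Y$ be as in the statement. Then $|Du|'\le1-\theta$ almost everywhere in $Y\setminus V$. Otherwise we could satisfy \eqref{eq:F} with a small ball $B'$ near a density point of $Y\setminus V$ that is also a Lebesgue point of $Du$. Hence $|Dv|'\le1-\theta$ almost everywhere in $Y$. It remains to prove that each $F$ is nowhere dense.

To see that $F$ is closed, let $u_j\to u$, where $u_j\in F$ has the improvement $(v_j,V_j)$. We may assume that $v_j\to v$ in $X$. Set $V=B\cup\{v\ne u\}$. Every compact subset of $V$ lies in $V_j$ for large $j$. Hence $(v,V)$ is a $t$-improvement of $u$, and \eqref{eq:F} passes to the limit.

Suppose that $F$ has non-empty interior. Choose a domain $W\Subset G$ containing $\overline B\cup\overline{B'}$. By Lemma \ref{lem:smooth}, there is an interior point $w$ of $F$ that is smooth with $|Dw|<1$ in $W$. By \eqref{eq:F}, there exists $P\in\mathcal P$ such that the non-negative function $b=(1-P:Dw)1_{B'}$ has integral at most $\theta\Le(B')$. The weak type estimate for the Hardy--Littlewood maximal function gives a point $q\in B_{R/4}(z)$ such that
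\[
\fint_{B_s(q)}b\,dx\le C_n\theta\quad\text{for all }s>0,
\]
where $C_n$ depends only on $n$.

Set $\sigma=1-\theta$. Apply Lemma \ref{lem:glue} with $Z=\{q\}$ and $\hat w(x)=w(q)+\sigma P(x-q)$. We obtain another interior point $w_1$ of $F$, smooth with $|Dw_1|<1$ in $W$, such that $1-P:Dw_1\le b+2\theta$ in $B'$ and $Dw_1=\sigma P$ in some ball $B_{2\rho}(q)$. We may assume that $\rho<R/8$ and that there is a point $p\in B\setminus\overline{B_{2\rho}(q)}$. Proposition \ref{prp:tube}, applied to $w_1$, now gives a map $\tilde w\in F$ with $\Le(A)\le\theta\Le(B_{\rho/4}(0))$.

Let $(v,V)$ be an improvement of $\tilde w$ as in \eqref{eq:F}. Then there exists $x\in V\cap B_{5\rho/4}(q)$ with $B_{\rho/4}(x)\cap A=\emptyset$. In $B_{\rho/4}(x)$, we have $1-P:D\tilde w=\theta$. For $\rho/4<s\le R/2$, we have $B_s(x)\subseteq B'\cap B_{6s}(q)$, and so
\[
\fint_{B_s(x)}(1-P:D\tilde w)\,dy\le\fint_{B_s(x)}b\,dy+2\theta+\frac{2\Le(A)}{\Le(B_s(x))}\le(6^nC_n+4)\theta.
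\]
Moreover, $\Le(V\cap B_{R/2}(x))\le2^n\theta\Le(B_{R/2}(x))$. We choose $\theta$ such that $(6^nC_n+4)\theta\le\mu^2$ and $2^n\theta\le\mu$. Then Lemma \ref{lem:density} shows that $x\notin V$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Here $e_\infty<\ell=1$, so $G=\Omega$. Suppose that $u$ has the properties from Lemma \ref{lem:smooth}(ii) and Proposition \ref{prp:typical}. The first implies that $u$ is not $C^1$ in any ball $B\subseteq\Omega$, and that $\esssup_B|Du|'=1$. If $u$ does not minimise in $V$, then the second gives a map $v\in u+\Lip{V}$ with $\esssup_\Omega|Dv|'<1$. Hence $V$ meets every ball in $\Omega$. For the last statement, note that every element of $u_0+\Lip{\Omega}$ belongs to $X_\ell$ for some $\ell>e_\infty$.
\end{proof}

For the next proof we need two results from the literature. When $\partial\Omega$ is smooth, let $D'u_0$ be the tangential derivative of $u_0$ on $\partial\Omega$, and let $e_\infty'=\esssup_{\partial\Omega}|D'u_0|$. If $e_\infty'<e_\infty$, then \cite[Theorem 4]{KM} provides a finite measure $\|T\|$ with $\|T\|(\Omega)>0$ and a field $\vec T$ of $(N\times n)$-matrices with $|\vec T|=1$, with the following properties. The rows of $\vec T\|T\|$ are divergence free in $\Omega$; all minimisers agree on $\supp\|T\|$; and for every minimiser $v$, the mollifications of $Dv$ converge to $e_\infty\vec T$ in $L^2(\|T\|)$, locally in $\Omega$. Second, by a theorem of De Philippis and Rindler \cite[Theorem 1.1]{DPR}, the first of these properties implies that $\vec T$ has rank less than $n$ almost everywhere in $\Omega$ with respect to the singular part of $\|T\|$.

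\begin{proof}[Proof of Theorem \ref{thm:strong}]
Statement (i) follows from Proposition \ref{prp:G}.

\step{(ii)}
We normalise $e_\infty=1$, so that $G=\Omega\setminus\Sigma$. By Proposition \ref{prp:typical}, it suffices to derive a contradiction from the assumption that a minimiser $v$ satisfies $|Dv|'\le t<1$ almost everywhere in a component $Y$ of $G$. In case (c), this is immediate, since $Y=\Omega$ and $|\cdot|'=|\cdot|$.

In case (a), we may assume that the line is the first coordinate axis. Then $(v_1,0,\dots,0)$ is a minimiser with $|\nabla v_1|\le t$ in $Y$. Hence $Y\ne\Omega$, and there are a ball $B\subseteq Y$ and a point $x_0\in\partial B\cap\Sigma$. Let $B_r(x_0)\Subset\Omega$. If we had $v_1<v_1(x_0)+r$ on $\partial B_r(x_0)$, then for a small $\epsilon>0$, we could replace $v_1$ by $\min\{v_1,v_1(x_0)-\epsilon+|x-x_0|\}$ in $B_r(x_0)$, contrary to $x_0\in\Sigma$. The same applies to $-v_1$. Thus $v_1$ attains both values $v_1(x_0)\pm r$ on $\partial B_r(x_0)$, and so it has slope $1$ along a diameter. On one half of this diameter, the point at distance $s$ from $x_0$ has distance $o(s)$ from $B$. As $v_1$ is $t$-Lipschitz in $\overline B$, we obtain $s\le ts+o(s)$, which is absurd.

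For case (b), we first note that
\begin{equation}\label{eq:trace}
e_\infty'\le\esssup_\Omega|Dw|'\quad\text{for all }w\in u_0+\Lip{\Omega}.
\end{equation}
Indeed, a blow-up of $w$ at a point where $D'u_0$ exists is a Lipschitz map on a half-space with linear boundary values. Its blow-down is the linear map that agrees with $D'u_0$ on the tangent space and annihilates the normal. Bounds for the norm $|\cdot|'$ of the derivative pass to both limits, and \eqref{eq:trace} follows. Since $Y$ has full measure, we conclude that $e_\infty'\le t<e_\infty$, so we have $\|T\|$ and $\vec T$ as above. Mollifying $Dv$, we see that $|\vec T|'\le t<|\vec T|$. Thus $\vec T$ has rank $n$ almost everywhere in $\Omega$, and $\|T\|$ is absolutely continuous there. But $\Omega\cap\supp\|T\|$ is contained in the null set $\Sigma$, while $\|T\|(\Omega)>0$.

\step{(iii)}
Let $\bar u$ denote the map in the statement. The function $|D\bar u|^2=(2+x_2)^2+x_1^2$ attains its maximum over $\overline\Omega$ only at $e_2$. There its outer normal derivative is positive, and its restriction to $\partial\Omega$ has a non-degenerate maximum. So for any $w$ close to $\bar u$ in $C^3$, the function $|Dw|^2$ has a unique maximum point in $\overline\Omega$, which is the only critical point of its restriction to $\partial\Omega$ in a fixed neighbourhood of $e_2$.

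Let $y\in\partial\Omega$ be a maximum point of $|D'u_0|$, and set
\[
w(x)=u_0(x)-\tfrac12(|x|^2-1)Du_0(y)y\quad\text{for }x\in\overline\Omega.
\]
Because $D\bar u(e_2)e_2=0$, we have $y\to e_2$ and $w\to\bar u$ in $C^3$ as $u_0\to\bar u$. On $\partial\Omega$, we have $|Dw|^2=|D'u_0|^2+|Dw\,x|^2$, and the last term vanishes at $y$. Hence $y$ is a critical point of this restriction, and it must be the unique maximum point. Using \eqref{eq:trace}, we find that $|Dw|<|Dw(y)|=e_\infty'\le e_\infty$ in $\Omega$. So $w$ is a minimiser, and $\Sigma=\emptyset$ by (i). Now (ii)(b) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closure}]
The set $X(U,g)$ is the topological product of the sets of minimisers in the components of $U$ for the boundary data $g$. (Maps chosen in the individual components fit together, as their derivatives are uniformly bounded.) Thus it is non-empty, compact, and convex. If $U'\subseteq U$ and $g'\in X(U,g)$, then $X(U',g')\subseteq X(U,g)$. Call $(U,g)$ \emph{admissible} if
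\begin{enumerate}
\item every strong absolute minimiser in $u_0+\Lip{\Omega}$ agrees with $g$ outside $U$, and hence belongs to $X(U,g)$; and
\item whenever an element of $X(U,g)$ fails to minimise in a connected open set $V\subseteq\Omega$, then $V\subseteq U$.
\end{enumerate}
The pair $(\Omega,u_0)$ is admissible. We order the admissible pairs by simultaneous inclusion of the sets $U$ and $X(U,g)$. Given a chain $(U_j,g_j)_{j\in I}$, let $U$ be the interior of $\bigcap_jU_j$, and use compactness to choose $g\in\bigcap_jX(U_j,g_j)$. Then $(U,g)$ satisfies (i) by continuity, and it satisfies (ii) because $V$ is open. Zorn's lemma thus gives a minimal admissible pair $(U,g)$. We may assume that $g\in X(U,g)$.

Let $U'\subseteq U$ be the open set where the elements of $X(U,g)$ do not all agree. Clearly $(U',g)$ satisfies (i). If $u\in X(U',g)$ fails to minimise in a connected open set $V$, then $V$ lies in a component of $U$. A competitor with smaller energy in $V$ belongs to $X(U,g)$, and so do its small smooth perturbations supported in $V$. Hence $V\subseteq U'$. Therefore, $(U',g)$ is admissible, and $U'=U$ by minimality.

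It follows that Theorem \ref{thm:strong}(ii)(c) applies in every component of $U$. A countable product of residual sets is residual, so a typical $u\in X(U,g)$ minimises in every connected open subset of $U$. By property (ii), it minimises in every connected open subset of $\Omega$. Considering components, we see that it minimises in every open subset. The remaining claims follow from the density of these maps and the identity $U'=U$.
\end{proof}

\section{Continuously differentiable solutions}

We finally prove Theorem \ref{thm:C1}. Of the previous results, we only need Lemma \ref{lem:tangent}. All of the maps constructed here take values in $\C\subseteq\R^N$, and $u_0(x)=(e^{ix_1}+x_2)/\sqrt2$. Note that $|Du_0|=1$ and, as $n\ge3$, that $Du_0\,e_n=0$. The matrix $P=Du_0(e_1/2)$ has rank $2$. Let $B$ be a ball about $e_1/2$ of radius less than $\frac14$, to be chosen later.

\begin{definition}[Approximate solution]
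An \emph{approximate solution} is a pair of smooth functions $u\colon\R^n\to\C$ and $\psi\colon\R^n\to\R$ such that $\psi$ has no critical points, $|Du|<1$ in $B$, and outside $B$, we have $u=u_0$ and $\nu=e_n$, where $\nu=\nabla\psi/|\nabla\psi|$. Its \emph{error} is
\[
\sup_B\max\left\{|Du\,\nu|,\sqrt{1-|Du|^2}\right\}.
\]
\end{definition}

A uniformly small perturbation of $u$ cannot change the local averages of $Du\,\nu$, so we have to change $\psi$ as well. The next lemma keeps a closely spaced family of level sets of $\psi$, makes $Du\,\nu$ small on them, and tilts the level sets in between.

\begin{lemma}\label{lem:tilt}
Let $(u,\psi)$ be an approximate solution and $g=Du\,\nu$. Let $\xi\in\R^n$, and let $a\ge0$ be a continuous function that vanishes outside $B$ and satisfies $a|\xi|\le\frac12$. For any $\epsilon>0$, there exist an approximate solution $(\tilde u,\tilde\psi)$ and a function $\chi\colon\R^n\to[0,1]$ such that
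\[
|\tilde u-u|+\bigl|D\tilde u-Du+(1-\chi)g\otimes\nu\bigr|+\left|\tilde\nu-\frac{\nu+\chi a\xi}{|\nu+\chi a\xi|}\right|<\epsilon.
\]
\end{lemma}

\begin{proof}
By approximation, we may assume that $a\in C_0^\infty(B)$. Choose $\zeta\in C_0^\infty(B;[0,1])$ such that $\zeta=1$ near $\supp a$ and $(1-\zeta)|g|$ is uniformly small. Let $f(x)=\zeta(x)\,\xi\cdot x$ and $b=a|\nabla\psi|+\beta$ for a small constant $\beta>0$. Then
\begin{equation}\label{eq:bf}
b\nabla f=a|\nabla\psi|\xi+\beta\nabla f.
\end{equation}

Choose a smooth function $T$ on $(-\frac\pi2,\frac\pi2)$ such that $T'\ge1$, that $T=\tan$ near the end points, and that $T(s)=s$ outside a small neighbourhood of them. Then $\Theta=\arctan T$ extends to a diffeomorphism of $\R$ with $\Theta(s+\pi)=\Theta(s)+\pi$. The smooth periodic function $\chi_0=\cos^2\Theta/\Theta'$ equals $1/T'$ in $(-\frac\pi2,\frac\pi2)$. Hence it takes values in $[0,1]$, and its mean value $\bar\chi$ is as close to $1$ as we wish.

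For a large number $k$, set $\vartheta=\Theta(k\psi)$ and $\chi=\chi_0(k\psi)$. The function
\[
z=b\cos\vartheta+i(\sin\vartheta+kbf\cos\vartheta)
\]
vanishes nowhere in $\R^n$. Let $\tilde\psi$ be a smooth branch of its argument. We compute
\[
|z|^2\nabla\tilde\psi=kb\,\Theta'(k\psi)\,(\nabla\psi+\chi b\nabla f)-\sin\vartheta\cos\vartheta\,\nabla b.
\]
Thus $\tilde\nu=\nu$ outside $\supp\zeta$. In $\supp\zeta$, it follows from \eqref{eq:bf} that $\nabla\tilde\psi$ is a positive multiple of a vector field arbitrarily close to $\nu+\chi a\xi$, provided that we first choose $\beta$ small and then $k$ large. As $|\nu+\chi a\xi|\ge\frac12$, there are no critical points.

Now define
\[
\tilde u=u+\frac{\zeta g}{k|\nabla\psi|}\int_0^{k\psi}(\chi_0(s)-\bar\chi)\,ds.
\]
Then $\tilde u=u+O(1/k)$ and
\[
D\tilde u=Du\,\bigl(I-\zeta(1-\chi)\nu\otimes\nu\bigr)+\zeta(1-\bar\chi)g\otimes\nu+O(1/k).
\]
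The first term has norm at most $|Du|$, which is bounded away from $1$ in $\supp\zeta$. If $1-\bar\chi$ is small and $k$ is large, then $|D\tilde u|<1$ in $B$ and the required inequality holds.
\end{proof}

\begin{lemma}\label{lem:stage}
There exist $\kappa,C>0$, independent of $B$, with the following property. Let $(u,\psi)$ be an approximate solution with error at most $\delta\in(0,\kappa]$, such that $|Du-P|+|\nu-e_n|\le\kappa$ in $B$. Then for any $\epsilon>0$, there is an approximate solution $(\tilde u,\tilde\psi)$ with error at most $\delta/2$ such that
\[
|\tilde u-u|<\epsilon\quad\text{and}\quad|D\tilde u-Du|+|\tilde\nu-\nu|\le C\delta.
\]
\end{lemma}

\begin{proof}
The implicit constants in the terms $O(\delta)$, $O(\delta^2)$, and $O(\kappa\delta)$ below depend only on $P$. In the situation of Lemma \ref{lem:tilt}, the matrix $M=Du-(1-\chi)g\otimes\nu$ satisfies
\[
M(\nu+\chi a\xi)=\chi(g+aM\xi)\quad\text{and}\quad|M|^2\ge|Du|^2-|g|^2.
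\]
Suppose that $a|\xi|=O(\delta)$, and apply that lemma with a sufficiently small tolerance. Then $Du$ and $\nu$ change by $O(\delta)$, we still have $1-|Du|^2=O(\delta^2)$, and $g=(g_1,g_2)$ is replaced by
\begin{equation}\label{eq:new-g}
\chi(g+aP\xi)+O(\kappa\delta).
\end{equation}
Choose $\xi_1,\xi_2\in\R^n$ with $P\xi_1=(1,0)$ and $P\xi_2=(0,1)$. We apply the lemma four times, each time with the current function $g$, and with
\[
(a,\xi)=((g_1)_-,\xi_1),\quad((g_1)_+,-\xi_1),\quad((g_2)_-,\xi_2),\quad((g_2)_+,-\xi_2).
\]
By \eqref{eq:new-g}, each step reduces the indicated positive or negative part to $O(\kappa\delta)$, and increases the other three by at most $O(\kappa\delta)$. We obtain an approximate solution, again denoted by $(u,\psi)$, with $|Du\,\nu|=O(\kappa\delta)$ and $1-|Du|^2=O(\delta^2)$.

If $\kappa$ is small, then $|\partial_1u|\ge\frac12$. Moreover, $J(a)^{-2}-1=\frac12a^2+O(a^4)$, and $1-|Du|^2$ vanishes on $\partial B$. Hence there exists $a\in C_0^\infty(B)$ with $a=O(\delta)$ and
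\begin{equation}\label{eq:defect}
0<1-|Du|^2-|\partial_1u|^2\bigl(J(a)^{-2}-1\bigr)<\delta^2/8\quad\text{in }B.
\end{equation}
(Solve $|\partial_1u|^2(J(a)^{-2}-1)=(1-|Du|^2-\delta^2/16)_+$ and mollify.) Set $\tilde\psi=\psi$ and
\[
\tilde u=u+\frac{\partial_1u}k\int_0^{kx_1}\left(\frac{e^{ia\sin\vartheta}}{J(a)}-1\right)d\vartheta.
\]
Up to an error that is supported in $\supp a$ and tends to $0$ as $k\to\infty$, this multiplies the first column of $Du$ by $e^{ia\sin kx_1}/J(a)$ and preserves the other columns. For large $k$, it follows from \eqref{eq:defect} that $0<1-|D\tilde u|^2<\delta^2/4$ in $B$. Furthermore, $|D\tilde u-Du|=O(\delta)$. Since $|e_1\cdot\nu|\le\kappa+O(\delta)$, we still have $|D\tilde u\,\nu|=O(\kappa\delta)$. This is at most $\delta/2$ if $\kappa$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C1}]
Choose $B$ so small that $|Du_0-P|\le\kappa/2$ in $B$. Let $F=f^4$, where $f\in C^\infty(\R^n)$ is positive in $B$ and zero elsewhere. Define
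\[
\varphi=e^{ix_1}\partial_1F-i\left(\partial_2F+\frac F{\cos x_1}\right).
\]
Then $|D\varphi|^2$ is bounded by a multiple of $F$, and
\[
\sqrt2\,Du_0:D\varphi=\partial_1F-\cos x_1\,\partial_1\left(\partial_2F+\frac F{\cos x_1}\right)+\cos x_1\,\partial_1\partial_2F=-F\tan x_1.
\]
For small $s>0$, the map $w=u_0+s\varphi$ therefore satisfies $|Dw|<1$ in $B$. So $(w,x_n)$ is an approximate solution, and its error $\delta$ tends to $0$ with $s$.

Starting from this pair, we apply Lemma \ref{lem:stage} repeatedly. The changes of $Du$ and $\nu$ add up to at most $2C\delta$, so the hypotheses remain valid if $s$ is small. We obtain approximate solutions $(u_j,\psi_j)$, $j\ge1$, with error at most $2^{-j}\delta$. We can arrange that $u_j$ converges in $C^1$ to a map $u$ with $\sup|u-w|<\sup|w-u_0|$. Then $u\ne u_0$, while $u=u_0$ outside $B$, and $u\to u_0$ in $C^1$ as $s\searrow0$. Furthermore,
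\[
|Du|=1\quad\text{and}\quad\sup_{\R^n}|Du\,\nu_j|\to0,
\]
where $\nu_j=\nabla\psi_j/|\nabla\psi_j|$.

Suppose that $u$ had a $t$-improvement $(v,V)$ with $t<1$. Lemma \ref{lem:tangent}, applied at a maximum point of $\psi_j$ on $\overline V$, would give $1-\sup|Du\,\nu_j|\le t$ for every $j$, which is impossible. Hence $u$ is a strong absolute minimiser. The same argument, with $\psi=x_n$, applies to $u_0$.
\end{proof}

\end{document}
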